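\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\mal}{\mathfrak{m}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\bch}{bch}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\title{The tree reduction and the one-loop part of the LMO functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
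The LMO functor of D. Cheptea, K. Habiro and G. Massuyeau assigns a series of Jacobi diagrams to each Lagrangian cobordism. A. Vera identified the leading term of the upper part of its tree reduction with a Johnson-Levine homomorphism. We describe the whole tree reduction, in all degrees and for all rational Lagrangian cobordisms: it is the generating function of the maps induced by the top and bottom surfaces on Malcev Lie algebras. On the $k$-th term of the Johnson-Levine filtration, this gives a closed formula for the upper part in degrees $k$ to $2k$. We then prove, in the same generality, that the one-loop part is $-1/2$ times the logarithm of the non-commutative Reidemeister torsion, plus universal boundary terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected oriented surface $\Sigma$ whose boundary is a circle, and a handlebody $V$ bounded by $\Sigma$ capped with a disk. A homology cobordism of $\Sigma$ acts on the nilpotent quotients of $\pi_1(\Sigma)$, and the Johnson homomorphisms record the first term by which this action differs from the identity. J. Levine \cite{Le1,Le2} introduced a variant in which one follows only the meridians of $V$ and reads their images in $\pi_1(V)$. This gives the \emph{Johnson-Levine filtration} $\{J_k^L\mathcal C\}_{k\geq1}$ and the \emph{Johnson-Levine homomorphisms} $\tau_k^L$.

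Invariants of a different origin come from the \emph{LMO functor} $\Zt$ of D. Cheptea, K. Habiro and G. Massuyeau \cite{CHM}. It is defined on Lagrangian cobordisms by means of the Kontsevich integral. The logarithm of its value on $M$ is a series of connected Jacobi diagrams, which we sort by their number of loops:
$$\log\Zt(M)=W_M+O_M+(\text{diagrams with at least two loops}).$$
Here $W_M$ consists of trees, struts included, and $O_M$ consists of diagrams with one loop. The legs are colored by letters $x_i$, for the handles of the top surface, and $y_j$, for those of the bottom surface. The \emph{upper part} $W_M^+$ is obtained from $W_M$ by setting $y=0$.

Several parts of $W_M$ have been understood topologically, following the work of N. Habegger and G. Masbaum on Milnor invariants \cite{HaMa}. For homology cylinders, the leading term is a Johnson homomorphism \cite{CHM}, and G. Massuyeau \cite{Ma1} proved that the whole tree reduction is equivalent to the action on the Malcev Lie algebra of $\pi_1(\Sigma)$. Beyond homology cylinders, A. Vera \cite{V1} proved that for $M\in J_k^L\mathcal C$ the series $W_M^+$ starts in degree $k$ with $\tau_k^L(M)$. He later found the alternative Johnson homomorphisms of mapping classes as leading terms for another grading \cite{V2}.

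Less is known about $O_M$. For knots, the one-loop part of the Kontsevich integral is given by the Alexander polynomial \cite{BG,Kr}; see \cite{GK} for boundary links. Y. Nozaki, M. Sato and M. Suzuki \cite{NSS} proved that, for a homology cylinder in the $d$-th term of the $Y$-filtration, the degree $d$ term of the one-loop part is given by the leading term of a non-commutative Reidemeister torsion.

In this paper we determine $W_M$ and $O_M$ in all degrees, for every rational Lagrangian cobordism $M$ between surfaces of any genera. The functor provides free generators $\mathsf a_i,\mathsf b_i$ of the Malcev Lie algebra of each surface. Let $m_+$ and $m_-$ be the inclusions of the top and bottom surfaces. Our first main result (Theorem \ref{thm:tree}) says that the Malcev Lie algebra of $\pi_1(M)$ is free on $x_i=m_+(\mathsf b_i)$ and $y_j=m_-(\mathsf a_j)$, and that
$$m_+(\mathsf a_i)=\partial_{x_i}W_M,\qquad m_-(\mathsf b_j)=\partial_{y_j}W_M .$$
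These equations determine $W_M$. Thus the tree reduction is a complete invariant of this Malcev Lie algebra together with its two boundary maps. For the upper part, we deduce an extension of the main theorem of \cite{V1} to all degrees, which on $J^L_k\mathcal C$ becomes a closed formula, free of the associator, in degrees $k,\dots,2k$ (Theorem \ref{thm:upper}).

Our second main result (Theorem \ref{thm:loop}) is the formula
$$O_M=-\tfrac12\,t(M)+(\text{boundary terms}),$$
where $t(M)$ is the logarithm of the Reidemeister torsion of $M$ over the completed group algebra of $\pi_1(M)$. The boundary terms are the images in $M$ of universal series attached to the two surfaces. Hence, modulo diagrams with two loops, the LMO functor contains exactly the Malcev Lie algebra with its boundary maps and the torsion. The universal series are constructed from the functor, and we do not compute them in closed form. We prove nothing about higher loop orders.

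Both formulas have the shape predicted by Chern-Simons theory \cite{Wi}. The idea of extracting an expansion of the fundamental group from the LMO invariant of a knot exterior is due to Massuyeau \cite{Ma1}, after \cite{HaMa}. We also use the cyclic calculus of M. Kontsevich \cite{Ko}, the diagrammatic Gaussian integration of \cite{BGRT}, and the classical composition of generating functions (see \cite{CDW}). The new point is that the knot argument can be run from a few formal properties, and can then be run a second time on a first-order deformation of $W$ built from $O+\frac12t$.

Section \ref{s2} collects the facts about the LMO functor that we need. Section \ref{s3} carries out the knot argument in an abstract setting. Section \ref{s4} applies it to the tree reduction and to the Johnson-Levine homomorphisms, and Section \ref{s5} applies it to the one-loop part.

\medskip

\noindent\textbf{Notation.} We write $[g,h]=ghg^{-1}h^{-1}$ in a group, and $\Gamma_n$ for the terms of the lower central series. Free Lie algebras and free associative algebras are completed, and maps between them are continuous. The Malcev Lie algebra of $\pi_1(X)$ is denoted by $\mal(X)$, and $\bch(x_1,x_2)=\log(e^{x_1}e^{x_2})$. A rational Drinfeld associator is fixed throughout.

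\section{Lagrangian cobordisms and the LMO functor}\label{s2}

In this section we fix our conventions, translate diagrams into cyclic words, and compute the composition of the LMO functor up to one loop.

\subsection{Lagrangian cobordisms}
We follow \cite{CHM} and \cite[Section 2]{Ma2}. Let $\Sigma_g$ be the surface of genus $g$ with one boundary component, with meridians $\alpha_i$ and parallels $\beta_i$. As in \cite{V1}, these curves are based so that $\zeta=\prod_i[\beta_i^{-1},\alpha_i]$ is the class of the boundary up to inversion. In the handlebody of genus $g$, the $\alpha_i$ bound disks and the $\beta_i$ are the cores of the handles.

A cobordism $M$ from $\Sigma_g$ (top) to $\Sigma_f$ (bottom) is the exterior of a \emph{bottom-top tangle} $(B,\gamma)$ with $g$ top and $f$ bottom components. The meridians of $\gamma$ are the curves $m_+(\beta_i)$ and $m_-(\alpha_j)$, and its longitudes are $m_+(\alpha_i)$ and $m_-(\beta_j)$. The cobordism is \emph{rational Lagrangian} if $B$ is a rational homology cube and the linking matrix of the top components is zero. Then $H_2(M;\Q)=0$ and the meridians form a basis of $H_1(M;\Q)$.

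These cobordisms form a category whose objects are the non-associative words in a letter $\bullet$, a word of length $g$ standing for $\Sigma_g$. From now on, a \emph{cobordism} $M:w\to v$ is a morphism of this category. In $M\circ N$ the cobordism $N$ lies on top of $M$, and $M\otimes N$ is the juxtaposition. Fundamental groups are based at the left side face, which is a disk. We denote by $\epsilon:\bullet\to\varnothing$ the handlebody of genus one, and by $V_w:w\to\varnothing$ the tensor product of copies of $\epsilon$.

\subsection{Cyclic words and Jacobi diagrams}
For a finite set of letters $C$, let $R=R(C)=\Q\langle\!\langle C\rangle\!\rangle$. Let $R_+$ be its augmentation ideal and $\Lie=\Lie(C)\subset R_+$ the free Lie algebra. The class of $u\in R$ modulo commutators is denoted by $|u|$. A \emph{potential} is a series of cyclic words of length at least two, and $\Pot=\Pot(C)$ is the space of potentials. The cyclic derivatives are
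$$\partial_c|c_1\cdots c_n|=\sum_{i:\ c_i=c}c_{i+1}\cdots c_nc_1\cdots c_{i-1}.$$
For a potential $S$ and a derivation $\xi$ of $R$ we have
\begin{equation}\label{eq:calc}
\xi S=\sum_c|\xi(c)\,\partial_cS|,\qquad \sum_c[c,\partial_cS]=0 .
\end{equation}
The Euler derivation $E$, given by $E(c)=c$, is invertible on $\Pot$. So a potential is determined by its derivatives. Conversely, if $u_c\in R_+$ satisfy $\sum_c[c,u_c]=0$, then $\sum_c c\,u_c$ is invariant under rotation of words, and $S=E^{-1}|\sum_c c\,u_c|$ satisfies $\partial_cS=u_c$.

We also define $\D_cu\in R$ by $u=u(0)+\sum_c(\D_cu)\,c$. If $u\in\Lie$, the first-order variation of $u$ under $c\mapsto c+z$ is $\ad(\D_cu)z$, where $\ad$ is the adjoint action extended to $R$.

For an invertible matrix $A$ over $R$ with constant term $A_0$, let $\ldet A\in\Pot$ be the part of length $\geq2$ of $|\tr\log(A_0^{-1}A)|$. This defines a homomorphism $K_1(R)\to\Pot$. It vanishes on $\exp\Lie$ and commutes with substitutions of Lie series for the letters, because brackets have zero class in cyclic words.

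There are two opposite conventions for reading a rooted tree as a Lie bracket; one of them is chosen in (Z4) below. We identify the tree obtained by joining the roots of $u,u'\in\Lie$ with $|uu'|$. Then $\partial_c$ sends a tree to the sum of the rooted trees obtained by taking a $c$-colored leg as root. By the Euler formula, this identification embeds the space of trees in $\Pot$. A tree of \emph{degree} $k$, that is, with $k$ trivalent vertices, has length $k+2$.

Let $*$ be the anti-automorphism of $R$ with $c^*=-c$. To $|c_1\cdots c_n|$ we associate the wheel obtained from $[c_1,[c_2,\dots[c_n,z]\dots]]$ by gluing the root to the leg $z$. This map restricts to an isomorphism from the $*$-invariant potentials onto the space of connected one-loop diagrams \cite[Section 1]{NSS}, and we identify the two spaces. Both identifications are compatible with substitutions of Lie series.

\subsection{The LMO functor}
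For $M:w\to v$, we write $x_i$ and $y_j$ for the colors $i^+$ and $j^-$ of \cite{CHM}, and we set $R_M=R(x,y)$. The notations $\Lie_M$ and $\Pot_M$ are similar. For $M=\Id_w$ we write $R_w,\Lie_w,\Pot_w$, and we rename $a_i=y_i$ and $b_i=x_i$. We use the following results of \cite{CHM}; see \cite[Section 2]{Ma2} for the rational setting.
\begin{itemize}
\item[(Z1)] $\Zt(M\otimes N)$ is the disjoint union of $\Zt(M)$ and $\Zt(N)$. The series $\Zt(M\circ N)$ is the sum of all ways of gluing all the top legs of $\Zt(M)$ to all the corresponding bottom legs of $\Zt(N)$. Moreover $\log\Zt(\Id_w)=\sum_i|x_iy_i|$.
\item[(Z2)] $\Zt(M)$ is the exponential of a series of connected diagrams, whose strut part is half the linking matrix of $\gamma$ \cite[Lemma 4.12]{CHM}.
\item[(Z3)] $\Zt(\epsilon)$ is the empty diagram \cite[Corollary 5.4]{CHM}.
\item[(Z4)] Let $\mu:(\bullet\bullet)\to\bullet$ be the exterior of the standard arc that runs once over each handle of $V_{(\bullet\bullet)}$. The degree one term of $\log\Zt(\mu)$ is $\pm\frac12|y_1[x_1,x_2]|$; see \cite[Section 5.3]{CHM}, and \cite[Section 11]{HM} for an arbitrary associator.
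\end{itemize}
The sign in (Z4) changes with the convention for brackets. We choose the convention for which it is $+$ if the arc represents $\beta_1\beta_2$, and $-$ if it represents $\beta_2\beta_1$. As in the introduction, $W_M\in\Pot_M$ and $O_M\in\Pot_M$ are the tree part and the one-loop part of $\log\Zt(M)$.

We need one more property. Let $T:w\to w$ be the mapping cylinder of the Dehn twist along the boundary.

\begin{lemma}\label{lem:twist}
For $z\in\mathbb Z$, the part of $\Zt(T^z)$ with $n$ trivalent vertices is zero if $n$ is odd, and is $z^{n/2}$ times the corresponding part of $\Zt(T)$ if $n$ is even.
\end{lemma}

\begin{proof}
By definition $\Zt(M)=\chi^{-1}Z(B,\gamma)\circ\mathsf T_g$, where $Z$ is the Kontsevich-LMO invariant, $\chi$ is the symmetrization map and $\mathsf T_g$ depends only on $g$. The tangle of $T^z$ is that of $\Id_w$ with $z$ full framed twists added to its bottom ends. The Kontsevich integral of these twists is $\exp(\pm\frac z2\mathsf c)$, where $\mathsf c$ is the cabling of one chord on a vertical strand.

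By the STU relation, attaching an end of a chord, with opposite signs, to the two ends of a bottom component is the same as attaching it in all ways to the legs on that component. This operation commutes with $\chi$ and with right composition by $\mathsf T_g$. Hence $\Zt(T^z)=\exp(\pm\frac z2\mathsf C)\,\Zt(\Id_w)$, where $\mathsf C$ is the sum of all ways of joining two bottom legs, possibly equal, by a new edge. The operator $\mathsf C$ adds exactly two trivalent vertices.
\end{proof}

\subsection{Composition of potentials}
Let $\Bbbk$ be $\Q$ or $\Q[\hbar]/(\hbar^2)$. Let $S(y,p)$ and $S'(q,x)$ be potentials over $\Bbbk$, where $p=(p_1,\dots,p_g)$ and $q=(q_1,\dots,q_g)$. Assume that $S$ has no term $|p_ip_k|$ modulo $\hbar$. Then the \emph{critical equations}
\begin{equation}\label{eq:crit}
q_i=\partial_{p_i}S(y,p),\qquad p_i=\partial_{q_i}S'(q,x)
\end{equation}
have an invertible linear part, so they have a unique solution $(\bar p,\bar q)$ in $R_+(x,y)\otimes\Bbbk$. Let $j$ and $j'$ be the substitutions $p\mapsto\bar p$ and $q\mapsto\bar q$, and set
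$$S\circ S'=jS+j'S'-\sum_i|\bar p_i\bar q_i| .$$
The equations (\ref{eq:crit}) say that $S+S'-\sum|p_iq_i|$ is stationary in $p$ and $q$. Therefore
\begin{equation}\label{eq:der}
\partial_{y_k}(S\circ S')=j\,\partial_{y_k}S,\qquad \partial_{x_k}(S\circ S')=j'\partial_{x_k}S' ,
\end{equation}
and, if $S,S',\delta,\delta'$ have rational coefficients,
\begin{equation}\label{eq:var}
(S+\hbar\delta)\circ(S'+\hbar\delta')=S\circ S'+\hbar(j\delta+j'\delta').
\end{equation}
When $S$ and $S'$ are attached to composable cobordisms $M$ and $N$, the letters $p$ are the top colors of $M$ and the letters $q$ are the bottom colors of $N$. We then write $j_M,j_N$ for $j,j'$. For $S=W_M$ and $S'=W_N$ these are substitutions of Lie series, and we define two matrices over $R_{M\circ N}$ by
$$H_{ik}=j_M(\D_{p_k}\partial_{p_i}W_M),\qquad H'_{ik}=j_N(\D_{q_k}\partial_{q_i}W_N).$$
The matrix $H$ has no constant term.

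\begin{lemma}\label{lem:comp}
We have $W_{M\circ N}=W_M\circ W_N$ and
$$O_{M\circ N}=j_MO_M+j_NO_N-\tfrac12\ldet(1-HH').$$
\end{lemma}

\begin{proof}
By (Z1) and (Z2), $\log\Zt(M\circ N)$ is the sum, with the usual symmetry factors, of the connected diagrams glued from pieces taken in $\log\Zt(M)$ and $\log\Zt(N)$. The number of loops of such a diagram is that of the gluing graph plus those of the pieces.

Consider the trees glued from tree pieces in which exactly one $p$- or $q$-leg is left unglued and serves as root. Let $\bar p_i$ be the sum of those rooted at a $q_i$-leg, and $\bar q_i$ the sum of those rooted at a $p_i$-leg. Removing the piece that contains the root shows that $(\bar p,\bar q)$ solves (\ref{eq:crit}). The same operation on trees rooted at a $y$- or $x$-leg shows that $W_{M\circ N}$ has the derivatives (\ref{eq:der}). This gives the first formula.

A one-loop diagram may consist of one looped piece with trees attached to it. These diagrams give $j_MO_M+j_NO_N$. Otherwise it consists of a cycle of $2n$ tree pieces, taken alternately in $W_M$ and $W_N$, with trees attached. Choosing a direction and a first piece from $W_M$, we see that these diagrams give $\frac1{2n}|\tr(HH')^n|$. This potential is $*$-invariant, since $H_{ik}^*=H_{ki}$ and likewise for $H'$. Summing over $n$ gives the second formula.
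\end{proof}

\section{Generating systems and bottom knots}\label{s3}

In this section we construct representations of fundamental groups from the formal properties of $W$.

\begin{definition}
A \emph{generating system} over $\Bbbk$ assigns a potential $S_M\in\Pot_M\otimes\Bbbk$ to each cobordism $M$, in such a way that $S_M\equiv W_M$ modulo $\hbar$ and
$$S_{M\circ N}=S_M\circ S_N,\quad S_{M\otimes N}=S_M+S_N,\quad S_{\Id}=\sum_i|x_iy_i|,\quad S_\epsilon=0 .$$
\end{definition}

By Section \ref{s2}, $W$ is a generating system over $\Q$. Fix a generating system $S$. For $M:w\to v$, define substitutions $\phi_+$ on $R_w\otimes\Bbbk$ and $\phi_-$ on $R_v\otimes\Bbbk$, with values in $R_M\otimes\Bbbk$, by
\begin{equation}\label{eq:phi}
\phi_+(a_i)=\partial_{x_i}S_M,\quad \phi_+(b_i)=x_i,\qquad \phi_-(a_j)=y_j,\quad \phi_-(b_j)=\partial_{y_j}S_M .
\end{equation}
They are the maps $j_{\Id}$ for the compositions $M\circ\Id_w$ and $\Id_v\circ M$, for which $j_M$ is the identity. Set $\omega=\sum_i[a_i,b_i]$. From (\ref{eq:calc}), (\ref{eq:crit}) and (\ref{eq:der}) we get
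\begin{equation}\label{eq:phirel}
\phi_+(\omega)=\phi_-(\omega),\qquad j_M\phi_+^M=j_N\phi_-^N,\qquad \phi_-^{M\circ N}=j_M\phi_-^M,\qquad \phi_+^{M\circ N}=j_N\phi_+^N .
\end{equation}

\subsection{Bottom knots}
A \emph{bottom knot} $K$ in $M:w\to v$ is a framed oriented arc in $M$ whose ends are two fixed adjacent points of the bottom surface, next to the left face. It defines an element of $\pi_1(M)$, and every element arises in this way. Adding $K$ to $\gamma$ as first bottom component gives a cobordism $M_K:w\to(\bullet v)$. We have $M=(\epsilon\otimes\Id_v)\circ M_K$, and the core of $\epsilon$ represents the class of $K$.

Let $r$ be the color of the new component. Composing with $\epsilon$ sets the corresponding bottom color to zero, so $S_{M_K}|_{r=0}=S_M$. We define
$$\ell_M(K)=(\partial_rS_{M_K})|_{r=0}\ \in (R_M)_+\otimes\Bbbk .$$
If $S=W$, this is a Lie series. By (Z2), its linear part is then the homology class of $K$, written in the basis of meridians $x_i,y_j$.

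\begin{lemma}\label{lem:nat}
If $K$ is a bottom knot in $M$, then $\ell_{M\circ N}(K)=j_M\ell_M(K)$. If $K$ is a bottom knot in $N$, extended downwards along the left face of $M$, then $\ell_{M\circ N}(K)=j_N\ell_N(K)$.
\end{lemma}

\begin{proof}
In the first case $(M\circ N)_K=M_K\circ N$. At $r=0$ the critical equations are those of $M\circ N$, and we apply (\ref{eq:der}).

In the second case $(M\circ N)_K=(\Id_\bullet\otimes M)\circ N_K$, and the lower factor has potential $|rp_0|+S_M$. Two of the critical equations are $q_0=r$ and $p_0=\partial_{q_0}S_{N_K}$. At $r=0$ the others are those of $M\circ N$. By (\ref{eq:der}), $\ell_{M\circ N}(K)=\bar p_0|_{r=0}=j_N\ell_N(K)$.
\end{proof}

\begin{lemma}\label{lem:htpy}
The series $\ell_M(K)$ depends only on the class of $K$ in $\pi_1(M)$.
\end{lemma}

\begin{proof}
Homotopic bottom knots are related by isotopies, crossing changes and framing changes. The last two are obtained by $\pm1$ surgery on the boundary of a small disk in $M$ that meets $K$ in one or two points. Let $K'$ be obtained from $K$ in this way.

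Join the boundary of the disk to the top surface by a band, and add the resulting $0$-framed arc to the tangle of $M_K$ as first top component. It has zero linking numbers with the top components, so we get a cobordism $N:(\bullet w)\to(\bullet v)$. The arc is trivial once $K$ is forgotten. Hence $(\epsilon\otimes\Id_v)\circ N=\epsilon\otimes M$, and $S_N|_{r=0}=S_M$ does not involve the new top color $p_0$.

For $e\in\{0,\pm1\}$, let $U_e:\varnothing\to\bullet$ be the exterior of the trivial bottom arc with framing $e$. Then $N\circ(U_e\otimes\Id_w)$ is $M_K$ for $e=0$, and is $M_{K'}$ for one of the values $e=\pm1$. At $r=0$ the critical equations give $\bar q_0=0$. They then give $\bar p_0=0$, and $\bar p_i=x_i$ for $i\geq1$. This does not depend on $e$, so $\ell_M(K')=\ell_M(K)$ by (\ref{eq:der}).
\end{proof}

\subsection{The group law}
The exterior of the core $\beta_i$ of $V_w$ is a tensor product of $\Id_\bullet$ and copies of $\epsilon$. Therefore
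\begin{equation}\label{eq:core}
\ell_{V_w}(\beta_i)=x_i .
\end{equation}
Set $\nu(x_1,x_2)=\ell_{V_{(\bullet\bullet)}}(\beta_1\beta_2)$.

\begin{lemma}\label{lem:prod}
For all $M$ and all $g_1,g_2\in\pi_1(M)$, we have $\ell_M(g_1g_2)=\nu(\ell_M(g_1),\ell_M(g_2))$. The law $\nu$ is associative.
\end{lemma}

\begin{proof}
Represent $g_1,g_2$ by disjoint bottom arcs placed side by side, and let $N:w\to((\bullet\bullet)v)$ be their exterior, with new colors $r_1,r_2$. Filling either arc gives the exterior of the other one, so $\partial_{r_i}S_N=\ell_M(g_i)$ at $r_1=r_2=0$. Now $M=M'\circ N$ with $M'=V_{(\bullet\bullet)}\otimes\Id_v$, and $\beta_i\in\pi_1(M')$ maps to $g_i$. The critical equations give $j_{M'}(x_i)=\ell_M(g_i)$ for $i=1,2$. Since $S$ is additive under $\otimes$, we have $\ell_{M'}(\beta_1\beta_2)=\nu(x_1,x_2)$. Lemma \ref{lem:nat} gives the formula. Associativity follows by applying it to $\beta_1\beta_2\beta_3$ in a handlebody of genus three, using (\ref{eq:core}).
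\end{proof}

The next lemma is a standard rigidity argument; compare \cite[Section 2]{AT}.

\begin{lemma}\label{lem:law}
If $S=W$, then $\nu=\bch$. In general, there is a series $F\in x\Bbbk[[x]]$, equal to $x$ modulo $\hbar$, such that $F(\nu(x_1,x_2))=\bch(F(x_1),F(x_2))$.
\end{lemma}

\begin{proof}
Let $\kappa\in\Q\langle x_1,x_2\rangle$ be homogeneous of length $n\geq1$ and satisfy
\begin{equation}\label{eq:cocycle}
\kappa(x_1,x_2)+\kappa(x_1+x_2,x_3)=\kappa(x_2,x_3)+\kappa(x_1,x_2+x_3).
\end{equation}
For $I\subset\{1,\dots,n\}$, let $k_I$ be the coefficient in $\kappa$ of the word with $x_1$ exactly in the positions $I$. Setting $x_2=x_3=0$, or $x_1=x_2=0$, shows that $k_I=0$ if $I$ is empty or full. The words containing all three letters show that $k_I=k_{I'}$ whenever $I\subset I'$ are non-empty proper subsets. So if $n\neq2$, then $\kappa$ is a multiple of $\kappa_n=(x_1+x_2)^n-x_1^n-x_2^n$. If $n=2$, it is a combination of $\kappa_2$ and $[x_1,x_2]$.

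Suppose $S=W$. By (Z2) and (Z4), $\nu$ is a Lie series that agrees with $\bch$ up to length two. If $\nu\neq\bch$, the lowest term of $\nu-\bch$ satisfies (\ref{eq:cocycle}) by associativity, and has length $n\geq3$. It is thus a non-zero multiple of $\kappa_n$. This is impossible, since Lie elements of length $n$ vanish when the letters commute and $\kappa_n$ does not.

In general, $\nu=\bch+\hbar\kappa$ and the lowest term of $\kappa$ satisfies (\ref{eq:cocycle}). For $n\geq2$, conjugating $\nu$ by $x\mapsto x+\hbar kx^n$ changes $\kappa$ by $\pm k\kappa_n$ plus longer terms. Conjugating by $x\mapsto x+\hbar kx$ changes it by $\pm\frac k2[x_1,x_2]$ plus longer terms. We can therefore remove $\kappa$ by induction on the length.
\end{proof}

Set $\theta_M=\exp F(\ell_M)$, with $F(x)=x$ if $S=W$. We regard $\theta_w=\theta_{\Id_w}$ as a map on the fundamental group of the surface. The four lemmas give the following.

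\begin{proposition}\label{prop:theta}
For every generating system, $\theta_M:\pi_1(M)\to1+(R_M)_+\otimes\Bbbk$ is a group homomorphism. Modulo $\hbar$ it is the homomorphism defined by $W$. The restrictions of $\theta_{M\circ N}$ to $\pi_1(M)$ and $\pi_1(N)$ are $j_M\theta_M$ and $j_N\theta_N$. In particular, for $M:w\to v$,
\begin{equation}\label{eq:main}
\theta_M\circ m_+=\phi_+\circ\theta_w,\qquad \theta_M\circ m_-=\phi_-\circ\theta_v .
\end{equation}
\end{proposition}

From now on the symbols $\ell,\theta,\phi_\pm,j$ refer to the system $W$. Those of another system will carry a hat.

\section{The tree reduction and the Johnson-Levine homomorphisms}\label{s4}

\subsection{The whole tree reduction}
The homomorphism $\theta_M$ takes values in $\exp\Lie_M$, so it induces a map $\mal(M)\to\Lie_M$. This map is an isomorphism on abelianizations. Lifting the letters to $\mal(M)$ gives a surjection $\Lie_M\to\mal(M)$ whose composite with $\theta_M$ is an automorphism. Hence
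\begin{equation}\label{eq:iso}
\theta_M:\mal(M)\xrightarrow{\ \cong\ }\Lie_M,\qquad \theta_M:\widehat{\Q[\pi_1(M)]}\xrightarrow{\ \cong\ }R_M .
\end{equation}
In particular each word $w$ of length $g$ determines free generators $\mathsf a_i=\theta_w^{-1}(a_i)$ and $\mathsf b_i=\theta_w^{-1}(b_i)$ of $\mal(\Sigma_g)$, homologous to $\alpha_i$ and $\beta_i$. The construction of $\theta_w$ is that of \cite{Ma1}, where the next lemma is also proved. We give a short argument.

\begin{lemma}\label{lem:sympl}
We have $\theta_w(\zeta)=e^\omega$.
\end{lemma}

\begin{proof}
The boundary twist acts on $\pi_1(\Sigma_g)$ as conjugation by $\zeta^{\pm1}$. By (\ref{eq:main}) for $M=T$, we get $\phi_-^{-1}\phi_+=\Ad\theta_w(\zeta)^{\pm1}$. This automorphism fixes $\omega$ by (\ref{eq:phirel}), so $\log\theta_w(\zeta)$ commutes with $\omega$. Commuting elements of a free Lie algebra are proportional, and the leading term of $\log\theta_w(\zeta)$ is $\omega$.
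\end{proof}

\begin{theorem}\label{thm:tree}
Let $M:w\to v$ be a rational Lagrangian cobordism. Then $\mal(M)$ is free on the elements $X_i=m_+(\mathsf b_i)$ and $Y_j=m_-(\mathsf a_j)$, and the tree part $W_M$ of $\log\Zt(M)$ is the unique potential such that
$$m_+(\mathsf a_i)=(\partial_{x_i}W_M)(X,Y),\qquad m_-(\mathsf b_j)=(\partial_{y_j}W_M)(X,Y)$$
for all $i$ and $j$.
\end{theorem}

\begin{proof}
By (\ref{eq:main}) and (\ref{eq:phi}), the isomorphism (\ref{eq:iso}) sends $X_i$, $Y_j$, $m_+(\mathsf a_i)$ and $m_-(\mathsf b_j)$ to $x_i$, $y_j$, $\partial_{x_i}W_M$ and $\partial_{y_j}W_M$ respectively. A potential is determined by its derivatives.
\end{proof}

If $M$ is a Lagrangian homology cobordism, its action $m_-^{-1}m_+$ on $\mal(\Sigma_g)$ is therefore $\phi_-^{-1}\phi_+$ in the coordinates $\theta_w$. For homology cylinders we recover the equivalence proved in \cite{Ma1}.

\begin{corollary}\label{cor:tree}
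Let $M,M':w\to v$ be cobordisms and let $1\leq n\leq\infty$. Then $W_M$ and $W_{M'}$ agree in degrees $<n$ if and only if there is an isomorphism $\mal(M)/\Gamma_{n+1}\cong\mal(M')/\Gamma_{n+1}$ commuting with $m_+$ and $m_-$. In particular this condition does not depend on the associator.
\end{corollary}

\begin{proof}
Such an isomorphism must match the free generators $X_i,Y_j$ of the two sides. The isomorphism that matches them commutes with $m_\pm$ if and only if the derivatives of $W_M$ and $W_{M'}$ agree up to length $n$.
\end{proof}

\subsection{The upper part}
For $M:w\to v$, set $M^+=V_v\circ M$. Then $W_M^+=W_M|_{y=0}=W_{M^+}$, and its exponential is the series $\Zt^{Y,t,+}(M)$ of \cite{V1}. The Lie algebra $\mal(M^+)$ is free on the elements $\log m_+(\beta_i)$. So there are unique Lie series $\Lambda_i$ with
$$\log m_+(\alpha_i)=\Lambda_i\big(\log m_+(\beta_1),\dots,\log m_+(\beta_g)\big)\quad\text{in }\mal(M^+).$$
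They have no linear term, and their definition does not involve the LMO functor. Let $\Lambda_{i,n}$ be the part of length $n$ of $\Lambda_i(x)$. Write also $A_i(a,b)=\log\theta_w(\alpha_i)$ and $B_i(a,b)=\log\theta_w(\beta_i)$.

We recall the definitions of \cite{Le1,V1}. Let $M$ be a homology cobordism of $\Sigma_g$ for which $m_+$ and $m_-$ agree on the homology classes of the $\alpha_i$; such an $M$ is called \emph{strongly Lagrangian}. Let $\iota:\Sigma_g\to V$ be the inclusion in the handlebody. Then $M\in J_k^L\mathcal C$ if all the elements $\iota\, m_-^{-1}m_+(\alpha_i)$ are trivial in $\pi_1(V)/\Gamma_{k+1}$. In that case their classes in $\Gamma_{k+1}/\Gamma_{k+2}$ are the values $\tau_k^L(M)(\alpha_i)$. We identify $x_i$ with the homology class of $\iota(\beta_i)$.

\begin{theorem}\label{thm:upper}
Let $M:w\to v$ be a rational Lagrangian cobordism, and let $k\geq1$.
\begin{enumerate}
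\item[(i)] The series $u_i=\partial_{x_i}W_M^+$ are the unique solution without linear term of the equations
$A_i(u,x)=\Lambda_i(B_1(u,x),\dots,B_g(u,x))$.
Thus $W_M^+$ and $(\Lambda_i)_i$ determine each other.
\item[(ii)] $W_M^+$ vanishes in degrees $<k$ if and only if all the $\Lambda_i$ vanish in lengths $\leq k$. In that case, for $k\leq d\leq 2k$, the degree $d$ part of $W_M^+$ is
\begin{equation}\label{eq:closed}
\frac1{d+2}\sum_i|x_i\,\Lambda_{i,d+1}| .
\end{equation}
In particular it does not depend on the associator.
\item[(iii)] If $M$ is a strongly Lagrangian homology cobordism, the conditions in \emph{(ii)} hold if and only if $M\in J_k^L\mathcal C$, and then $\Lambda_{i,k+1}=\tau_k^L(M)(\alpha_i)$.
\end{enumerate}
\end{theorem}

The case $d=k$ of (\ref{eq:closed}), together with (iii), is the main theorem of \cite{V1}, up to the sign conventions used to write $\tau_k^L$ as a tree.

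\begin{proof}
Let $\phi$ be the map $\phi_+$ of $M^+$, so that $\phi(a_i)=u_i$ and $\phi(b_i)=x_i$. Applying $\theta_{M^+}$ to the definition of $\Lambda_i$ gives
\begin{equation}\label{eq:AB}
\phi(A_i)=\Lambda_i(\phi(B_1),\dots,\phi(B_g)).
\end{equation}
The linear parts of $A_i$ and $B_i$ are $a_i$ and $b_i$, and $\Lambda_i$ has none. So these equations determine $u$ from $\Lambda$, and $\Lambda$ from $u$, by induction on the length. This proves (i).

Let $\mathfrak a\subset\Lie_w$ be the closed ideal generated by the $a_i$. By (\ref{eq:main}) for $V_w$ and by (\ref{eq:core}), we have $A_i\in\mathfrak a$ and $B_i\in b_i+\mathfrak a$. Modulo $[\mathfrak a,\mathfrak a]$, Lemma \ref{lem:sympl} reads
$$\sum_i(1-e^{-\ad b_i})A_i\equiv\sum_i(\ad b_i)\,a_i .$$
Since $\mathfrak a/[\mathfrak a,\mathfrak a]$ is the free $R(b)$-module on the $a_i$, we may compare the terms that begin with $b_i$. This gives
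\begin{equation}\label{eq:lin}
a_i\equiv\frac{1-e^{-\ad b_i}}{\ad b_i}\,A_i \pmod{[\mathfrak a,\mathfrak a]} .
\end{equation}

Suppose that $W_M^+$ vanishes in degrees $<k$, so that $\phi(\mathfrak a)\subset\Lie_{\geq k+1}$. As $B_i-b_i\in\mathfrak a$ has no linear term, $\phi(B_i)\equiv x_i$ modulo $\Lie_{\geq k+2}$. By (\ref{eq:AB}), $\Lambda_i\in\Lie_{\geq k+1}$ and $\phi(A_i)\equiv\Lambda_i(x)$ modulo $\Lie_{\geq 2k+2}$. Applying $\phi$ to (\ref{eq:lin}), we obtain
$$u_i\equiv\frac{1-e^{-\ad x_i}}{\ad x_i}\,\Lambda_i(x)\pmod{\Lie_{\geq2k+2}} .$$
In particular $u_i$ and $\Lambda_i$ have the same term of length $k+1$, and the equivalence in (ii) follows by induction on $k$. Finally $EW_M^+=\sum_i|x_iu_i|$, and $|x_i[x_i,z]|=0$ for every $z$. This gives (\ref{eq:closed}).

In (iii), the inclusion $V\subset M^+$ is a homology equivalence. By Stallings' theorem \cite{St} it induces isomorphisms of nilpotent quotients, under which $m_+(\alpha_i)$ corresponds to $\iota\,m_-^{-1}m_+(\alpha_i)$. The action of $M$ on homology is symplectic and fixes the $\alpha_i$, so $m_+(\beta_i)$ is homologous to $\iota(\beta_i)$ in $M^+$. The claim follows because free nilpotent groups embed in their Malcev completions.
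\end{proof}

\section{The one-loop part and the Reidemeister torsion}\label{s5}

In this section we show that $O+\frac12t$, suitably normalized, deforms $W$ into a new generating system. We then apply Proposition \ref{prop:theta} to this system.

\subsection{The torsion of a cobordism}
We use left modules and the standard properties of torsion \cite{Mi}, with the convention of \cite{NSS} for exponents. Thus an isomorphism $C_2\to C_1$ has torsion equal to its matrix, and an isomorphism $C_1\to C_0$ has the inverse torsion.

Take a cell decomposition of $M$ and collapse a maximal tree, so that there is one vertex $*$. Consider the cellular chain complex with coefficients in $R=R_M$, twisted by $\theta_M$. The boundary of an edge $e$ is $\theta_M(e)-1\in R_+$. Hence we get a complex
$$\widehat C(M):\qquad 0\longrightarrow C_3\longrightarrow C_2\longrightarrow C_1\longrightarrow R_+\longrightarrow0$$
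of free modules, where $R_+$ is given the basis of letters $x_i,y_j$. Its reduction to $\Q$ is $C_*(M,*;\Q)\to H_1(M;\Q)$, which is acyclic. Since $R$ is local, $\widehat C(M)$ is acyclic. Its torsion is the Reidemeister torsion of $(M,*)$ for the basis $x,y$ of $H_1(M,*;R)\cong R_+$, and is well defined in $K_1(R)/\pm\theta_M(\pi_1(M))$. We set
$$t(M)=\ldet\Tor\big(\widehat C(M)\big)\in\Pot_M,\qquad t_w=t(\Id_w)\in\Pot_w .$$

Let $\Psi$ be an isomorphism of free algebras that sends letters to Lie series, and let $J\Psi=(\D_{c'}\Psi(c))_{c,c'}$ be its Jacobian matrix. If we replace $\theta_M$ by $\Psi\theta_M$, the basis of $R_+$ changes by $J\Psi$. So $t(M)$ is replaced by
\begin{equation}\label{eq:change}
\Psi(t(M))-\ldet J\Psi .
\end{equation}
In particular, for a Lagrangian homology cobordism $M:w\to w$, multiplicativity of torsion gives
\begin{equation}\label{eq:rel}
t(M)=\ldet\Tor(M,m_-(\Sigma_g))+\phi_-(t_w)-\ldet J\phi_- .
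\end{equation}
The first term on the right vanishes for mapping cylinders.

\begin{lemma}\label{lem:glue}
For $N:w\to v$ and $M:v\to u$ we have
$$t(M\circ N)=j_Mt(M)+j_Nt(N)-j_N\phi_-^N(t_v)+\ldet(1-HH').$$
\end{lemma}

\begin{proof}
Extend scalars to $R=R_{M\circ N}$ by $j_M$, by $j_N$, and by $j_M\phi_+^M=j_N\phi_-^N$ for the middle surface $\Sigma$. By Proposition \ref{prop:theta} we have a Mayer-Vietoris sequence of complexes
$$0\longrightarrow\widehat C(\Sigma)\longrightarrow\widehat C(M)\oplus\widehat C(N)\longrightarrow\widehat C(M\circ N)\longrightarrow0 .$$
In positive degrees it is exact and compatible with the bases.

In degree zero, write $dc$ for the basis element given by a letter $c$. The middle module has the basis $dp,dq,dy,dx$, and the elements $dy,dx$ lift the basis of $R_+$. Modulo $dy$ and $dx$, the first map is
$$da\longmapsto H\,dp-dq,\qquad db\longmapsto dp-H'dq .$$
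The matrix $\left(\begin{smallmatrix}H&-1\\1&-H'\end{smallmatrix}\right)$ is invertible, and its $\ldet$ is $\ldet(1-HH')$. So the sequence is exact in degree zero, and the two bases of the middle module differ by this matrix. Multiplicativity of torsion gives
$$j_Mt(M)+j_Nt(N)=j_N\phi_-^N(t_v)+t(M\circ N)-\ldet(1-HH').\qedhere$$
\end{proof}

\subsection{Tensor products}
We have $\pi_1(M\otimes N)=\pi_1(M)*\pi_1(N)$, where the two left faces are joined along the front of the cobordism.

\begin{lemma}\label{lem:conj}
For any words $v,v'$ there are $G_1,G_2\in\exp\Lie_{(vv')}$ with the following property. For all $M:w\to v$ and $N:w'\to v'$, the restrictions of $\theta_{M\otimes N}$ to $\pi_1(M)$ and $\pi_1(N)$ are $\Ad(\phi_-G_1)\,\theta_M$ and $\Ad(\phi_-G_2)\,\theta_N$, where $\phi_-=\phi_-^{M\otimes N}$.
\end{lemma}

\begin{proof}
We treat the second factor; the first is similar. Let $Q=\Id_v\otimes(\epsilon\otimes\Id_{v'})$. Denote by $x_0$ the top color of $\epsilon$, and rename the other colors of $Q$ as $a,b$. Let $L(x_0;a,b)$ be the value of $\ell_Q$ on the core of $\epsilon$. For a bottom knot $K$ in $N$ we have $M\otimes N=Q\circ(M\otimes N_K)$. The critical equations give $j_Q(x_0)=\ell_N(K)$, and $j_Q=\phi_-$ on $a$ and $b$. By Lemma \ref{lem:nat},
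$$\ell_{M\otimes N}(K)=L\big(\ell_N(K);\phi_-(a),\phi_-(b)\big).$$

Take $M=\Id_v$ and $N=V_{(\bullet\bullet)}\otimes\Id_{v'}$, and let $K$ represent $\beta_1$, $\beta_2$ and $\beta_1\beta_2$ in turn. Omitting $a,b$ from the notation, we get
$$L(\bch(x_1,x_2))=\bch(L(x_1),L(x_2)).$$
Setting $x_1=x_2$ shows that $L$ is linear in $x_0$. Thus $L(x_0)=\ad(G_2)x_0$ for some $G_2\in R_{(vv')}$, whose constant term is $1$ by (Z2). The terms linear in both $x_1$ and $x_2$ give $\ad(G_2)[x_1,x_2]=[\ad(G_2)x_1,\ad(G_2)x_2]$. This says that $G_2$ is group-like, and then $L(x_0)=G_2x_0G_2^{-1}$.
\end{proof}

\begin{lemma}\label{lem:tensor}
With the same notation, $t(M\otimes N)-t(M)-t(N)=\phi_-\big(t_{(vv')}-t_v-t_{v'}\big)$.
\end{lemma}

\begin{proof}
Let $C_1$ and $C_2$ be the sets of colors of $M$ and $N$, and set $g_i=\phi_-(G_i)$. By Lemma \ref{lem:conj}, $\theta_{M\otimes N}=\Psi\circ(\theta_M*\theta_N)$, where $\Psi(c)=g_icg_i^{-1}$ for $c\in C_i$. The torsion defined by $\theta_M*\theta_N$ is $t(M)+t(N)$, and $\Psi$ fixes this sum of cyclic words. By (\ref{eq:change}), the left-hand side of the statement is $-\ldet J\Psi$.

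For $c\in C_i$ we have $\D_{c'}\Psi(c)=g_i\big(\delta_{cc'}+c\,\D_{c'}(g_i^{-1})\big)$. So $J\Psi$ is the product of a diagonal matrix with group-like entries and of $1+\mathsf X\mathsf Y$. Here $\mathsf X_{c,i}$ is $c$ if $c\in C_i$ and $0$ otherwise, and $\mathsf Y_{i,c'}=\D_{c'}(g_i^{-1})$. Hence
$$\ldet J\Psi=\ldet(1+\mathsf Y\mathsf X),\qquad(\mathsf Y\mathsf X)_{ik}=e_k(g_i^{-1}),$$
where $e_k$ keeps the words whose last letter belongs to the $k$-th factor. The substitution $\phi_-$ sends the letters of each factor to series without constant term in the letters of the same factor. So it commutes with $e_1$ and $e_2$. Thus $\ldet J\Psi$ is the image under $\phi_-$ of the same quantity for the pair $(\Id_v,\Id_{v'})$.
\end{proof}

\subsection{Relating the one-loop part and the torsion}
For $M:w\to v$ set
$$\delta'_M=O_M+\tfrac12\big(t(M)-\phi_-(t_v)\big).$$
The terms $\ldet(1-HH')$ of Lemmas \ref{lem:comp} and \ref{lem:glue} cancel in this combination. Using also Lemma \ref{lem:tensor} and (\ref{eq:phirel}), we obtain
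\begin{equation}\label{eq:add}
\delta'_{M\circ N}=j_M\delta'_M+j_N\delta'_N,\qquad\delta'_{M\otimes N}=\delta'_M+\delta'_N,\qquad\delta'_{\Id}=0 .
\end{equation}
The potential $\delta'_\epsilon=f(x_1)$ involves a single letter. Set $c^0_w=\sum_if(b_i)\in\Pot_w$ and
$$\delta_M=\delta'_M-\phi_+(c_w^0)+\phi_-(c_v^0).$$
Then $\delta$ also satisfies (\ref{eq:add}), and $\delta_\epsilon=0$. By (\ref{eq:var}),
$$\hat S_M=W_M+\hbar\,\delta_M$$
is a generating system over $\Q[\hbar]/(\hbar^2)$. Let $\hat\theta$ and $\hat\phi_\pm$ be its associated maps. By Proposition \ref{prop:theta} and (\ref{eq:iso}), there are derivations $\xi_M$ of $R_M$, with values in $(R_M)_+$, such that
$$\hat\theta_M=(1+\hbar\,\xi_M)\circ\theta_M .$$
We write $\xi_w=\xi_{\Id_w}$.

\begin{lemma}\label{lem:ham}
For every word $w$ we have $\xi_w(\omega)=0$.
\end{lemma}

\begin{proof}
We may assume that $w$ is not empty. We first show that $\delta_T=0$ for the boundary twist $T:w\to w$.

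For $M=T^z$, the automorphism $\phi_-^{-1}\phi_+$ is inner, so it acts trivially on $\Pot_w$. Hence $\delta_{T^z}=\delta'_{T^z}$. For the same reason, (\ref{eq:add}) and (\ref{eq:phirel}) show that $\Delta(z)=\phi_-^{-1}(\delta_{T^z})$ is additive in $z$. On the other hand, (\ref{eq:rel}) gives
$$\Delta(z)=\phi_-^{-1}\big(O_{T^z}-\tfrac12\ldet J\phi_-\big).$$
A one-loop diagram with $n$ trivalent vertices has length $n$. A tree with $n$ trivalent vertices contributes terms of length $n$ to $J\phi_-$, and raises the length by $n$ in $\phi_-$. By Lemma \ref{lem:twist}, the part of length $n$ of $\Delta(z)$ is therefore zero for odd $n$, and proportional to $z^{n/2}$ for even $n$. By additivity, $\Delta(1)$ has only terms of length two.

Now apply (\ref{eq:main}) to the system $\hat S$ and to $M=T$. It gives
\begin{equation}\label{eq:inner}
\hat\phi_+=\hat\phi_-\circ\Ad\hat\theta_w(\zeta)^{\pm1}.
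\end{equation}
So $\hat\phi_+$ and $\hat\phi_-$ have the same linear part. By (\ref{eq:phi}), the quadratic part of $\hat S_T$ is then $\sum_i|x_iy_i|$. Thus $\delta_T$ has no term of length two, and consequently $\Delta(1)=0$ and $\delta_T=0$.

It follows that $\hat\phi_\pm=\phi_\pm$ for $T$, and (\ref{eq:inner}) gives $\Ad\hat\theta_w(\zeta)=\Ad\theta_w(\zeta)$. The center of $R_w$ is $\Q$, and both elements have constant term $1$. Hence $\hat\theta_w(\zeta)=\theta_w(\zeta)=e^\omega$, and taking logarithms gives $\xi_w(\omega)=0$.
\end{proof}

\begin{theorem}\label{thm:loop}
There are potentials $c_w\in\Pot_w$, depending only on the word $w$ and on the associator, such that for every rational Lagrangian cobordism $M:w\to v$ the one-loop part of $\log\Zt(M)$ is
$$O_M=-\tfrac12\,t(M)+\phi_+(c_w)+\phi_-\big(\tfrac12t_v-c_v\big).$$
\end{theorem}

\begin{proof}
Lemma \ref{lem:ham} says that $\sum_i\big([a_i,\xi_wb_i]+[b_i,-\xi_wa_i]\big)=0$. So there is $h_w\in\Pot_w$ with
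\begin{equation}\label{eq:h}
\xi_w(b_i)=\partial_{a_i}h_w,\qquad\xi_w(a_i)=-\partial_{b_i}h_w .
\end{equation}
Write $W=W_M$, $\delta=\delta_M$ and $\xi=\xi_M$. Formula (\ref{eq:main}) for $\hat S$ reads $(1+\hbar\xi)\phi_+=\hat\phi_+(1+\hbar\xi_w)$, and similarly for the bottom surface. Evaluating on the letters, we find
\begin{align*}
\xi(x_i)&=\phi_+(\xi_wb_i), & \partial_{x_i}\delta&=\xi(\partial_{x_i}W)-\phi_+(\xi_wa_i),\\
\xi(y_j)&=\phi_-(\xi_va_j), & \partial_{y_j}\delta&=\xi(\partial_{y_j}W)-\phi_-(\xi_vb_j).
\end{align*}
Next we compute $\xi(EW)$ in two ways: by the Leibniz rule from $EW=\sum_c|c\,\partial_cW|$, and by (\ref{eq:calc}) from $\partial_c(EW)=(1+E)\partial_cW$. Comparing the results gives
$$\sum_c|c\;\xi(\partial_cW)|=\sum_c|\xi(c)\,E(\partial_cW)| .$$
Substituting these relations in $E\delta=\sum_c|c\,\partial_c\delta|$, and using (\ref{eq:phi}), we obtain
\begin{align*}
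E\delta={}&\sum_i\Big(|\phi_+(\xi_wb_i)\,E\phi_+(a_i)|-|\phi_+(\xi_wa_i)\,E\phi_+(b_i)|\Big)\\
&+\sum_j\Big(|\phi_-(\xi_va_j)\,E\phi_-(b_j)|-|\phi_-(\xi_vb_j)\,E\phi_-(a_j)|\Big).
\end{align*}
By (\ref{eq:h}) and the chain rule, the first sum is $E\phi_+(h_w)$ and the second is $-E\phi_-(h_v)$. Since $E$ is invertible on potentials, $\delta_M=\phi_+(h_w)-\phi_-(h_v)$. The theorem follows with $c_w=h_w+c_w^0$.
\end{proof}

The boundary terms in Theorem \ref{thm:loop} depend on $M$ only through $W_M$. Combining the theorem with Corollary \ref{cor:tree} and with (\ref{eq:rel}), we get the two statements below. The second is an all-degree counterpart of the one-loop statement in the main theorem of \cite{NSS}.

\begin{corollary}
Let $M,M':w\to v$ be rational Lagrangian cobordisms. Then $\log\Zt(M)$ and $\log\Zt(M')$ agree modulo diagrams with at least two loops if and only if there is an isomorphism $\mal(M)\cong\mal(M')$ commuting with $m_\pm$, and $t(M)=t(M')$.
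\end{corollary}

\begin{corollary}
For every Lagrangian homology cobordism $M:w\to w$ of $\Sigma_g$,
$$O_M=-\tfrac12\ldet\Tor(M,m_-(\Sigma_g))+\tfrac12\ldet J\phi_-+\phi_+(c_w)-\phi_-(c_w).$$
If moreover $M$ acts trivially on all nilpotent quotients of $\pi_1(\Sigma_g)$, then $W_M=\sum_i|x_iy_i|$ and $O_M=-\frac12\ldet\Tor(M,m_-(\Sigma_g))$.
\end{corollary}

\end{document}
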